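\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zr}{{\mathbb R}}
\newcommand{\zc}{{\mathbb C}}
\newcommand{\zm}{{\mathbb Z}/m}
\newcommand{\zl}{{\mathbb Z}/\ell}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\RX}{R\langle X\rangle}
\newcommand{\kX}{k\langle X\rangle}
\newcommand{\RD}{R\langle\Delta^\bullet\rangle}
\newcommand{\kD}{k\langle\Delta^\bullet\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Um}{\operatorname{Um}}
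\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}


\title[Homology of Linear Groups]{Homology of Linear Groups via Noncommutative Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A discrete group of matrices can be given a topology by evaluating it on the algebraic simplices $\Delta^q$. Karoubi--Villamayor $K$-theory arises in this way \cite{rector}, and so do two approaches to the homology of algebraic groups made discrete. Knudson and Walker \cite{kw} use cycles in $BG\times\Delta^q$, and Morel \cite{morel} uses the simplicial group $G(k[\Delta^\bullet])$. Both need some form of homotopy invariance: homology should not change when the point is replaced by simplices. For one variable over an infinite field, $G(k[t])$ does have the homology of $G(k)$ \cite{soule}, \cite{knudsonpoly}, \cite{wendt}. For two variables this is false, already for $H_1$ of $SL_2$ \cite{km}, and there are further counterexamples in rank two \cite{wendttwo}.

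In this paper we show that, for the general linear group with finite coefficients, homotopy invariance holds without restriction once the variables are not required to commute. If $R$ is an algebra over a field $k$ and $X$ is a set, write $\RX=R*_k\kX$ for the free product. The new variables commute with $k$ and satisfy no other relation.

\medskip

\noindent {\bf Theorem \ref{main}.} {\em Let $R$ be any $k$-algebra and let $m$ be prime to the exponential characteristic of $k$. For every $n\ge 1$ and every set $X$, the kernel of $GL_n(\RX)\ra GL_n(R)$ is $\zm$-acyclic. In particular,
$$H_\bullet(GL_n(R),\zm)\stackrel{\cong}{\lra}H_\bullet(GL_n(\RX),\zm).$$}

\noindent There is no stable range here, and $R$ need not be regular, noetherian or commutative. If $R=k$ is an infinite field, the isomorphism holds with integral coefficients (Theorem \ref{integral}).

The motivating problem is the following conjecture \cite{friedmis}, \cite{milnor}.

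\begin{conj}[The Isomorphism Conjecture]
Let $\ell$ be a prime. For an algebraic group $G$ over an algebraically closed field $k$ of characteristic different from $\ell$, the comparison map
$$H^\bullet_{\text{\em \'et}}(BG_k,\zl)\lra H^\bullet(G(k),\zl)$$
is bijective. For a Lie group $G$ with finitely many components, so is the map $H^\bullet(BG,\zl)\ra H^\bullet(BG^\delta,\zl)$.
\end{conj}

Published cases include:
\begin{enumerate}
\item all groups over $\overline{\mathbb F}_p$ \cite{friedmis};
\item solvable groups \cite{friedmis}, \cite{milnor};
\item the stable linear groups \cite{suslin}, and hence $GL_n$ in a range of degrees that grows linearly with $n$ \cite{ns}, \cite{gkrw};
\item $GL_n$ in degrees at most three (see \cite{knudsonbook}).
\end{enumerate}

For a connected Lie group, the conjecture says that the quotient $\Sing(G)/G^\delta$ of the singular complex is $\zl$-acyclic. Theorem \ref{main} gives this statement for $GL_n$ when continuous simplices are replaced by the {\em noncommutative simplices}
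$$R\langle\Delta^q\rangle=R\langle t_0,\dots,t_q\rangle/(t_0+\cdots+t_q-1).$$

\noindent {\bf Theorems \ref{acyclic} and \ref{plus}.} {\em For every $k$-algebra $R$ and every $n\geq 1$, the simplicial set $GL_n(\RD)/GL_n(R)$ is $\zm$-acyclic. If $k$ is infinite and $n\ge 2$, then
$$BSL_n(k)^+\simeq BSL_n(\kD).$$}

\noindent Thus Morel's ``weak homotopy invariance'' is true integrally for $SL_n$ with noncommutative simplices, although it fails for $SL_2$ over many fields with commutative ones \cite{hw}.

The plus construction does not in general preserve fibrations, but in this model the fiber of the stabilization map can be written down. It is the simplicial set $\Um_n(\kD)$ of unimodular columns of length $n$. This gives a form of the conjecture in which neither group homology nor \'etale cohomology appears.

\medskip

\noindent {\bf Theorem \ref{spheres}.} {\em Let $k$ be algebraically closed of characteristic different from $\ell$. The Isomorphism Conjecture holds at $\ell$ for $SL_2,\dots,SL_N$ if and only if $\Um_n(\kD)$ has the $\zl$-homology of $S^{2n-1}$ for $2\le n\le N$.}

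\medskip

\noindent There is a similar statement for $SL_n(\zr)$ (Theorem \ref{real}). We do not prove the Isomorphism Conjecture, and we claim no new case of it. We prove the homotopy invariance; what remains open is the homology of these spaces of columns.

The stable counterparts of our results are due to Gersten \cite{gersten} for free algebras and to Waldhausen \cite{waldhausen} for free products. In fixed rank, generators and relations for $GL_n(\kX)$ are due to Cohn \cite{cohn} and Silvester \cite{silvester}, and Bergman \cite{bergman} found generators over free products. Our proof follows the plan of Soul\'e and Knudson, which is to let the group act on a contractible complex with known orbits and stabilizers. The complex imitates a building, and we contract it by intersecting with a fixed vertex, as one does with lattices. The retractions used to define it play the role of Cohn's transductions. The new step is to glue two retractions by a $k$-linear projection (Lemmas \ref{meet} and \ref{chain}), and this is why no hypothesis on $R$ is needed.

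Section \ref{complex} constructs the complex and proves homotopy invariance. Section \ref{singular} treats the noncommutative simplices and the Isomorphism Conjecture. In Section \ref{calc} we compute the first homotopy group of $\Um_n(\kD)$ and locate the difference between our simplices and the commutative ones.

\medskip

\noindent {\em Notation.} The letter $k$ stands for a field, and $m$ for a positive integer prime to its exponential characteristic. Unadorned tensor products are over $k$.

\medskip

\noindent {\em Conventions.} Algebras are associative and unital, with $k$ central. Modules are right modules.

\section{Construction of the complex $\cB(M)$}\label{complex}

Fix a $k$-algebra $R$ and a set $X$, and put $B=\RX$. Let $W=kX\otimes R$, where $kX$ is the vector space with basis $X$. Then $B=\bigoplus_{e\ge0}R\otimes W^{\otimes e}$. The terms with $e>0$ form an ideal $B_+$, and $B/B_+=R$.

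Let $P$ be a finitely generated $R$-module and put
$$M=P\otimes_RB=\bigoplus_{e\ge 0}P\otimes W^{\otimes e}.$$
The main example is $P=R^n$. Multiplication gives an exact sequence of $R$-modules
\begin{equation}\label{basic}
0\lra M\otimes W\stackrel{\iota}{\lra}M\stackrel{\pi}{\lra}P\lra 0
\end{equation}
with $\iota(M\otimes W)=MB_+$. Here $R$ acts on $M\otimes W$ through $W$. Hence, if $\epsilon:M\ra M$ is merely $k$-linear, the map $\epsilon\otimes 1$ is $R$-linear.

Let $K$ be the kernel of the split surjection $\Aut_B(M)\ra\Aut_R(P)$.

\subsection{Split filtrations}

\begin{definition}
A {\em filtration} of $M$ is an increasing sequence $F=(F_d)_{d\in\zz}$ of $R$-submodules such that $F_d=0$ for $d\ll0$, $\bigcup F_d=M$, and $\iota(F_{d-1}\otimes W)\subset F_d$ for all $d$. A {\em retraction} is an $R$-linear map $\rho:M\ra M\otimes W$ with $\rho\iota=1$. We say that $\rho$ {\em splits} $F$ if
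$$\rho(F_d)\subset F_{d-1}\otimes W\quad\text{for all } d,$$
and that $F$ is {\em split} if some retraction splits it.
\end{definition}

We write $F\le F'$ if $F_d\subset F'_d$ for all $d$, and we define $F[c]$ by $F[c]_d=F_{d+c}$. Shifts of split filtrations are split. The group $\Aut_B(M)$ permutes the split filtrations: if $\rho$ splits $F$, then $(g\otimes1)\rho g^{-1}$ splits $gF$.

A {\em filtration of $P$} is an increasing sequence $\varphi=(P_d)$ of $R$-submodules, equal to $0$ for $d\ll0$ and to $P$ for $d\gg0$. Since $P$ is finitely generated, every filtration $F$ of $M$ has an image $\pi F$ of this kind. Conversely, $\varphi$ defines a filtration $F^\varphi$ of $M$ by
$$F^\varphi_d=\bigoplus_{e\ge0}P_{d-e}\otimes W^{\otimes e}=P_d\oplus\iota(F^\varphi_{d-1}\otimes W).$$
It is split by the retraction with kernel $P$, and $\pi F^\varphi=\varphi$.

\begin{lemma}\label{normal}
Suppose that $\rho$ splits $F$. Then $F=g_\rho F^{\pi F}$, where $g_\rho$ is an element of $K$ that depends only on $\rho$. Moreover, if $F'$ is any filtration of $M$, then $F\le F'[c]$ for $c\gg0$.
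\end{lemma}

\begin{proof}
Let $s:P\ra M$ be the section of $\pi$ with image $\ker\rho$, and write $\varphi=\pi F=(P_d)$. If $v\in F_d$, then $\iota\rho(v)\in\iota(F_{d-1}\otimes W)\subset F_d$, and $s\pi(v)=v-\iota\rho(v)$. Therefore
\begin{equation}\label{recursion}
F_d=s(P_d)\oplus\iota(F_{d-1}\otimes W).
\end{equation}
Let $g_\rho:M\ra M$ be the $B$-linear extension of $s$. It satisfies $\pi g_\rho=\pi$ and $g_\rho\iota=\iota(g_\rho\otimes1)$. By (\ref{recursion}) and induction on $d$, it maps $F^\varphi_d$ bijectively onto $F_d$. The induction starts because both are zero for $d\ll0$. Taking the union over $d$ shows that $g_\rho$ is bijective, so $g_\rho\in K$.

The finitely generated module $s(P)$ lies in some step of $F'$, and $P_d=0$ for $d\ll0$. So for large $c$ we have $s(P_d)\subset F'_{d+c}$ for all $d$. Now (\ref{recursion}) and induction give $F_d\subset F'_{d+c}$.
\end{proof}

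\begin{lemma}\label{meet}
If $F$ and $F'$ are split, then so is $F\cap F'=(F_d\cap F'_d)_d$.
\end{lemma}

\begin{proof}
It is clear that $F\cap F'$ is a filtration. Choose a $k$-linear complement $M_{a,b}$ of $F_{a-1}\cap F'_b+F_a\cap F'_{b-1}$ in $F_a\cap F'_b$. As for any two filtrations of a vector space that are exhaustive and bounded below, we then have
$$M=\bigoplus_{a,b} M_{a,b},\qquad F_d=\bigoplus_{a\le d}M_{a,b},\qquad F'_d=\bigoplus_{b\le d}M_{a,b}.$$
Let $\epsilon$ be the projection onto the sum of the $M_{a,b}$ with $a\ge b$. Then
$$\epsilon F_d\subset F_d\cap F'_d\qquad\text{and}\qquad(1-\epsilon)F'_d\subset F_d\cap F'_d.$$
Let $\rho$ split $F$ and let $\rho'$ split $F'$. The map
$$\rho''=(\epsilon\otimes1)\rho+((1-\epsilon)\otimes1)\rho'$$
is $R$-linear, and $\rho''\iota=1$. The two inclusions show that it carries $F_d\cap F'_d$ into $(F_{d-1}\cap F'_{d-1})\otimes W$.
\end{proof}

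\begin{lemma}\label{chain}
If $F^0\le F^1\le\cdots\le F^q\le F^0[1]$ are split filtrations, then a single retraction splits all of them.
\end{lemma}

\begin{proof}
Put $r=q+1$ and $E_{rd+j}=F^j_d$ for $0\le j\le q$. By hypothesis $(E_c)_{c\in\zz}$ is increasing. We need a retraction $\rho$ with $\rho(E_b)\subset E_{b-r}\otimes W$ for all $b$.

Choose a $k$-linear decomposition $M=\bigoplus M_c$ with $E_b=\bigoplus_{c\le b}M_c$, and let $\epsilon_c$ be the projection onto $M_c$. Let $\rho_j$ split $F^j$, with the index $j$ read modulo $r$. Thus $\rho_c(E_{c+r})\subset E_c\otimes W$ for every $c\in\zz$. Set
$$\rho=\sum_c(\epsilon_c\otimes1)\rho_{c-1}.$$
There are only $r$ distinct maps $\rho_j$, so the sum is finite on each element of $M$. It is $R$-linear, and $\rho\iota=\sum\epsilon_c\otimes1=1$. Let $v\in E_b$ and $c>b-r$. Then $v\in E_{c-1+r}$, so $\rho_{c-1}(v)\in E_{c-1}\otimes W$, and this is killed by $\epsilon_c\otimes1$. Hence $\rho(v)\in E_{b-r}\otimes W$.
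\end{proof}

\subsection{Orbits and stabilizers}

\begin{definition}
The simplicial set $\cB(M)$ has as its $q$-simplices the chains
$$F^0\le F^1\le\cdots\le F^q\le F^0[1]$$
of split filtrations of $M$. Faces omit a term and degeneracies repeat one. The simplicial set $\cB(P)$ is defined in the same way from the filtrations of $P$.
\end{definition}

Observe that $\cB(P)$ is the special case $X=\emptyset$ of $\cB(M)$.

\begin{prop}\label{contractible}
The simplicial sets $\cB(M)$ and $\cB(P)$ are contractible.
\end{prop}

\begin{proof}
Fix a split filtration $H$ of $M$. For $c\in\zz$, define $h_c:\cB(M)\times\Delta[1]\ra\cB(M)$ as follows. A $q$-simplex of the source is a simplex $(F^0,\dots,F^q)$ together with a sequence $\delta_0\le\cdots\le\delta_q$ in $\{0,1\}$. Send it to the chain whose $j$-th term is $F^j\cap H[c+\delta_j]$. These terms are split by Lemma \ref{meet}, they increase with $j$, and
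$$F^q\cap H[c+\delta_q]\le F^0[1]\cap H[c+\delta_0+1]=(F^0\cap H[c+\delta_0])[1].$$
So $h_c$ is a simplicial homotopy between the maps $\mu_c$ and $\mu_{c+1}$, where $\mu_c(F)=F\cap H[c]$. Let $Y$ be a finite subcomplex. By Lemma \ref{normal}, the restriction of $\mu_c$ to $Y$ is the inclusion for $c\gg0$ and is constant for $c\ll0$. Thus every finite subcomplex is null-homotopic in $\cB(M)$.
\end{proof}

For a simplex $\sigma=(\varphi^0,\dots,\varphi^q)$ of $\cB(P)$, let $F^\sigma=(F^{\varphi^0},\dots,F^{\varphi^q})$. The map $\sigma\mapsto F^\sigma$ is a section of $\pi:\cB(M)\ra\cB(P)$. Let $\fu_\sigma$ be the set of $f\in\End_B(M)$ that have image in $MB_+$ and carry each $F^{\varphi^j}_d$ into itself. It is a $k$-subspace closed under multiplication.

\begin{prop}\label{orbits}
The map $\pi$ identifies $K\backslash\cB(M)$ with $\cB(P)$. The algebra $\fu_\sigma$ is nilpotent, and the stabilizer of $F^\sigma$ in $K$ is $U_\sigma=1+\fu_\sigma$.
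\end{prop}

\begin{proof}
The map $\pi$ is $K$-invariant. By Lemmas \ref{chain} and \ref{normal}, each simplex lying over $\sigma$ has the form $g_\rho F^\sigma$. This proves the first assertion.

Let $f\in\fu_\sigma$, and let $(P_d)$ be any one of the $\varphi^j$. Then
\begin{equation}\label{lower}
f(P_d)\subset F^{\varphi^j}_d\cap MB_+=\bigoplus_{e\ge1}P_{d-e}\otimes W^{\otimes e}\subset P_{d-1}B.
\end{equation}
So $f(P_dB)\subset P_{d-1}B$. The filtration $(P_d)$ has finite length, so $\fu_\sigma$ is nilpotent. Hence $1+\fu_\sigma$ is a subgroup of $K$, and it fixes $F^\sigma$. Conversely, if $g\in K$ fixes $F^\sigma$, then $g-1\in\fu_\sigma$.
\end{proof}

\subsection{Homotopy invariance}

\begin{theorem}\label{main}
Let $R$ be a $k$-algebra, $P$ a finitely generated $R$-module, and $X$ a set. The kernel $K$ of $\Aut_{\RX}(P\otimes_R\RX)\ra\Aut_R(P)$ is $\zm$-acyclic. In particular, for every $n$ and every $\zm[GL_n(R)]$-module $A$, the map
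$$H_\bullet(GL_n(R),A)\lra H_\bullet(GL_n(\RX),A)$$
is an isomorphism.
\end{theorem}

\begin{proof}
Let $A$ be a $\zm$-module with trivial action. The reduced integral homology of a $k$-vector space is uniquely divisible in characteristic zero and is $p$-torsion in characteristic $p$. So a $k$-vector space has no homology with coefficients in $A$ in positive degrees. The subgroups $1+\fu_\sigma^j$ form a finite central series of $U_\sigma$ whose quotients are $k$-vector spaces. Hence $H_s(U_\sigma,A)=0$ for $s>0$.

By Propositions \ref{contractible} and \ref{orbits}, the action of $K$ on $\cB(M)$ gives a spectral sequence
$$E^1_{q,s}=\bigoplus_{\sigma\in\cB(P)_q}H_s(U_\sigma,A)\Longrightarrow H_{q+s}(K,A).$$
Only the row $s=0$ is nonzero, and that row is the chain complex of the contractible simplicial set $\cB(P)$. So $H_s(K,A)=0$ for $s>0$. The last assertion follows from the Hochschild--Serre spectral sequence.
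\end{proof}

\begin{remark}
The corresponding statement for a central variable is false. Let $k$ be infinite, $R=k[x]$ and $m>1$. The group $SL_2(R)$ is perfect, while $SL_2(R[t])$ has a nontrivial free quotient \cite{km}. So the kernel of $GL_2(R[t])\ra GL_2(R)$, which lies in $SL_2(R[t])$, is not $\zm$-acyclic.
\end{remark}

\subsection{Integral coefficients}

Now take $R=k$. Define $SL_n(\kX)$ to be the group of invertible matrices whose image in $GL_n(k[X])$ has determinant one. The units of $k[X]$ are constant, so $SL_n(\kX)=K\rtimes SL_n(k)$.

The next lemma is the well-known argument of Nesterenko and Suslin \cite{ns}, run with the group ring elements of \cite{schlichting}.

\begin{lemma}\label{weights}
Let $k$ be infinite, let a group $L$ act on a group $U$, and let $\lambda:k^\times\ra L$ be a homomorphism with central image. Suppose that $U$ has a finite $L$-invariant central series whose quotients are $k$-vector spaces $V_i$, and that $\lambda(t)$ acts on $V_i$ as $t^{w_i}$ with $w_i>0$. Then $H_\bullet(L,\zz)\ra H_\bullet(U\rtimes L,\zz)$ is an isomorphism.
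\end{lemma}

\begin{proof}
It suffices to show that $H_\bullet(L,H_j(U,{\mathbb F}))=0$ for $j>0$ and every prime field ${\mathbb F}$. The $L$-module $H_j(U,{\mathbb F})$ has a finite filtration by subquotients of modules
$$T=H_{j_1}(V_1,{\mathbb F})\otimes_{\mathbb F}\cdots\otimes_{\mathbb F}H_{j_r}(V_r,{\mathbb F}),\qquad\textstyle\sum j_i=j.$$
Letting $t\in k$ act on $V_i$ as $t^{w_i}$ defines a map $f:k\ra\End(T)$ with $f(0)=0$. By the K\"unneth formula, $H_i(-,{\mathbb F})$ is a functor of degree at most $i$ on abelian groups. So $f$ is polynomial, in the sense that its $N$-fold differences vanish for some $N$.

Since $k$ is infinite, there are $u_1,\dots,u_N\in k$ such that $u_J=\sum_{i\in J}u_i$ is nonzero for all nonempty $J\subset\{1,\dots,N\}$. The element
$$z=-\sum_{J\ne\emptyset}(-1)^{|J|}\lambda(u_J)\in\zz[L]$$
annihilates $T$ and has augmentation $1$. Central elements of $L$ act trivially on $H_\bullet(L,-)$. So, for any subquotient $T'$ of $T$, the element $z$ acts on $H_\bullet(L,T')$ both as $0$ and as $1$.
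\end{proof}

\begin{theorem}\label{integral}
If $k$ is infinite, then for all $n$ and $X$ the map
$$H_\bullet(SL_n(k),\zz)\lra H_\bullet(SL_n(\kX),\zz)$$
is an isomorphism. The same holds for $GL_n$.
\end{theorem}

\begin{proof}
We treat $SL_n$; the argument for $GL_n$ is identical. Take $P=k^n$. The section $\cB(P)\ra\cB(M)$ is $SL_n(k)$-equivariant. By Proposition \ref{orbits}, it induces a bijection from the $SL_n(k)$-orbits in $\cB(P)$ to the $SL_n(\kX)$-orbits in $\cB(M)$. Both complexes are contractible. It is therefore enough to show that the stabilizer $Q_\sigma\subset SL_n(k)$ of a simplex $\sigma$ has the same homology as the stabilizer $U_\sigma\rtimes Q_\sigma$ of $F^\sigma$.

The subspaces occurring in $\sigma$ form a single flag. Split it as $k^n=P^{(1)}\oplus\cdots\oplus P^{(r)}$, and let $L\subset SL_n(k)$ be the block diagonal subgroup. By (\ref{lower}), the elements of $\fu_\sigma$ are strictly block upper triangular. So each of the two stabilizers has the form $(1+\fn)\rtimes L$, where $\fn$ is an $L$-invariant $k$-algebra of strictly block upper triangular matrices over $\kX$.

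Put $C=\sum c\dim P^{(c)}$, and let $\lambda(t)$ act on $P^{(c)}$ as $t^{C-nc}$. Then $\lambda(t)$ is a central element of $L$. It acts on the block in position $(c',c)$, $c'<c$, with the positive weight $n(c-c')$. As $k$ is infinite, $\fn$ is the sum of its weight spaces. The subgroups $1+\fn_{\ge w}$ form a central series as in Lemma \ref{weights}. So both stabilizers have the homology of $L$.
\end{proof}

\section{The noncommutative singular complex and the Isomorphism Conjecture}\label{singular}

The algebras $R\langle\Delta^q\rangle$ form a simplicial algebra: an order-preserving map $\theta:[q]\ra[q']$ acts by $t_j\mapsto\sum_{\theta(i)=j}t_i$. Eliminating $t_0$ identifies $R\langle\Delta^q\rangle$ with $R\langle t_1,\dots,t_q\rangle$, and identifies evaluation at the $0$-th vertex with the quotient by $B_+$.

The two faces of $t_0\in R\langle\Delta^1\rangle$ are $0$ and $1$, so $\pi_0\RD$ is the zero ring. The homotopy groups of a simplicial $\RD$-module are modules over this ring. Hence {\em every simplicial $\RD$-module is contractible}.

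\begin{theorem}\label{acyclic}
Let $R$ be a $k$-algebra and $n\ge1$. The map
$$BGL_n(R)\lra BGL_n(\RD)$$
is an isomorphism on homology with coefficients in any local system of $\zm$-modules on the target. Its homotopy fiber $GL_n(\RD)/GL_n(R)$ is $\zm$-acyclic.
\end{theorem}

\begin{proof}
Write $G_q=GL_n(R\langle\Delta^q\rangle)$, and let $A$ be a $\zm[\pi_0G_\bullet]$-module. There is a spectral sequence
$$E^1_{q,s}=H_s(G_q,A)\Longrightarrow H_{q+s}(BG_\bullet,A).$$
The group $G_q$ acts on $A$ through evaluation at the $0$-th vertex. By Theorem \ref{main}, the inclusion of the constant simplicial group $G_0$ in $G_\bullet$ is an isomorphism on $E^1$. This gives the first assertion.

Now take $A=\zm[\pi_0G_\bullet]$. We find that the pullback of our map to the universal cover of $BG_\bullet$ is a $\zm$-homology isomorphism onto a simply connected space. Its homotopy fiber is $G_\bullet/G_0$, which is therefore $\zm$-acyclic by the Serre spectral sequence.
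\end{proof}

The isomorphism on $E^1$ used here is the analogue, for noncommutative simplices, of the ``optimistic'' conjecture raised in Section 3 of \cite{kw}.

\begin{theorem}\label{plus}
If $k$ is infinite and $n\ge2$, then $BSL_n(\kD)$ is simply connected, and $BSL_n(k)\ra BSL_n(\kD)$ is the plus construction.
\end{theorem}

\begin{proof}
The group $SL_n(k)$ is generated by elementary matrices $e_{ij}(a)$, and $e_{ij}(at_0)$ joins such a matrix to the identity. So $SL_n(\kD)$ is connected. The spectral sequence above and Theorem \ref{integral} show that the map is an integral homology isomorphism. A homology isomorphism to a simply connected space is the plus construction.
\end{proof}

For a ring $\Lambda$, let $\Um_n(\Lambda)$ be the set of first columns of matrices in $GL_n(\Lambda)$. Finitely generated projective $\kX$-modules are free of well-defined rank \cite{cohn}. So for $\Lambda=\kX$ this is the set of all columns $(a_1,\dots,a_n)^T$ with $\sum\Lambda a_i=\Lambda$.

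\begin{prop}\label{fibration}
For $n\ge2$ there are homotopy fiber sequences
$$\Um_n(\RD)\lra BGL_{n-1}(\RD)\lra BGL_n(\RD),$$
$$\Um_n(\kD)\lra BSL_{n-1}(\kD)\lra BSL_n(\kD).$$
\end{prop}

\begin{proof}
Put $\Lambda=\RD$. The simplicial group $GL_n(\Lambda)$ acts transitively on $\Um_n(\Lambda)$, and the stabilizer of the first basis vector is $\Lambda^{n-1}\rtimes GL_{n-1}(\Lambda)$. Since $\Lambda^{n-1}$ is contractible, the stabilizer is equivalent to $GL_{n-1}(\Lambda)$. This gives the first sequence. For $R=k$ the subgroup $SL_n(\Lambda)$ is still transitive, since we may scale the last column by an element of $k^\times$. The second sequence follows in the same way.
\end{proof}

The units of $\kX$ are constant, so $SL_1(\kD)$ is trivial. For infinite $k$ we conclude that
$$\Um_2(\kD)\simeq\Omega\bigl(BSL_2(k)^+\bigr).$$
More generally, $\Um_n(\kD)$ is the homotopy fiber of $BSL_{n-1}(k)^+\ra BSL_n(k)^+$.

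\begin{theorem}\label{spheres}
Let $k$ be algebraically closed, let $\ell$ be a prime different from its characteristic, and let $N\ge2$. The following are equivalent.
\begin{enumerate}
\item The map $H^\bullet_{\text{\em \'et}}(BSL_{n,k},\zl)\ra H^\bullet(SL_n(k),\zl)$ is bijective for all $n\le N$.
\item The simplicial set $\Um_n(\kD)$ has the $\zl$-homology of $S^{2n-1}$ for $2\le n\le N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two known facts. The source of the map in (1) is the polynomial ring $\zl[c_2,\dots,c_n]$ with $\deg c_i=2i$, and the map is injective \cite{friedmis}. Write $Y_n=BSL_n(\kD)$. This space is simply connected and has the homology of $SL_n(k)$, by Theorem \ref{plus}; note that $Y_1$ is a point.

Assume (2), and suppose by induction that the map in (1) is bijective for $n-1$. The Gysin sequence of the fibration $Y_{n-1}\ra Y_n$ gives
$$\dim H_j(Y_n,\zl)\le\dim H_j(Y_{n-1},\zl)+\dim H_{j-2n}(Y_n,\zl).$$
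By induction on $j$, the dimension of $H_j(Y_n,\zl)$ is at most that of the degree $j$ part of $\zl[c_2,\dots,c_n]$. The injective comparison map is therefore bijective.

Assume (1). Then $H^\bullet(Y_{n-1},\zl)$ is the quotient of the polynomial ring $H^\bullet(Y_n,\zl)$ by $c_n$. The Eilenberg--Moore spectral sequence of the fibration converges to the cohomology of $\Um_n(\kD)$. Its $E_2$-term is
$$\operatorname{Tor}_{\zl[c_2,\dots,c_n]}\bigl(\zl[c_2,\dots,c_{n-1}],\zl\bigr).$$
This has dimension one in total degrees $0$ and $2n-1$ and vanishes otherwise, which gives (2).
\end{proof}

The method also applies to the real groups. If $k=\zr$ or $\zc$, an element of $k\langle\Delta^q\rangle$ defines a continuous function on the topological $q$-simplex. We obtain maps
$$SL_n(\kD)\lra\Sing SL_n(k),\qquad\Um_n(\kD)\lra\Sing(k^n-\{0\}).$$

\begin{theorem}\label{real}
Let $k=\zr$ or $\zc$ and let $\ell$ be any prime. The Isomorphism Conjecture holds at $\ell$ for the Lie groups $SL_n(k)$, $n\le N$, if and only if $\Um_n(\kD)\ra\Sing(k^n-\{0\})$ is a $\zl$-homology isomorphism for $2\le n\le N$.
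\end{theorem}

\begin{proof}
By Theorem \ref{plus}, the conjecture for $SL_n(k)$ says that $BSL_n(\kD)\ra B\Sing SL_n(k)$ is a $\zl$-homology isomorphism. The maps above carry the second fibration of Proposition \ref{fibration} to the corresponding fibration of the classifying spaces of Lie groups, whose fiber is $k^n-\{0\}$. In both fibrations the base is simply connected and the fiber is connected. By Zeeman's comparison theorem \cite{mccleary}, if two of the three maps are $\zl$-homology isomorphisms, then so is the third. Now use induction on $n$.
\end{proof}

\section{Calculations}\label{calc}

Known results on the homology of $SL_n(k)$ now give information about the spaces $\Um_n(\kD)$. We start with their first homotopy group. Let $K^{MW}_n(k)$ denote Milnor--Witt $K$-theory.

\begin{prop}
Let $k$ be infinite and $n\ge2$. Then $\Um_n(\kD)$ is $(n-2)$-connected, and
$$\pi_{n-1}\Um_n(\kD)\cong K_n^{MW}(k).$$
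\end{prop}

\begin{proof}
Schlichting \cite{schlichting} proved that $H_i(SL_n(k),SL_{n-1}(k);\zz)$ vanishes for $i<n$ and is $K_n^{MW}(k)$ for $i=n$. Apply the relative Hurewicz theorem to the map of simply connected spaces $BSL_{n-1}(\kD)\ra BSL_n(\kD)$, and use Proposition \ref{fibration}.
\end{proof}

The theorem of Friedlander and Mislin \cite{friedmis} and Theorem \ref{spheres} give a complete answer in one case.

\begin{cor}
For $n\geq 2$ and $\ell\ne p$, the simplicial set $\Um_n(\overline{\mathbb F}_p\langle\Delta^\bullet\rangle)$ has the $\zl$-homology of $S^{2n-1}$. \hfill $\qed$
\end{cor}

Finally, we compare our simplices with the usual ones. Let $R[\Delta^\bullet]$ be the simplicial algebra obtained by making the $t_i$ central, and let $I$ be the kernel of $\RD\ra R[\Delta^\bullet]$. Put
$$\widehat\Lambda=\varprojlim_j\RD/I^j.$$
This is a completion along commutators, in the spirit of \cite{kapranov}.

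\begin{prop}\label{completion}
The map $GL_n(\widehat\Lambda)\ra GL_n(R[\Delta^\bullet])$ is a weak equivalence for every $k$-algebra $R$ and every $n$.
\end{prop}

\begin{proof}
For $j\ge1$, the map $GL_n(\RD/I^{j+1})\ra GL_n(\RD/I^j)$ is surjective in each degree, because the ideal $I^j/I^{j+1}$ has square zero. Its kernel is the additive group $M_n(I^j/I^{j+1})$. This is a simplicial $\RD$-module and hence is contractible. So the map is a trivial Kan fibration. The group $GL_n(\widehat\Lambda)$ is the limit of this tower.
\end{proof}

Combining this with Theorem \ref{acyclic} gives our last result.

\begin{cor}
Weak homotopy invariance holds for $GL_n(R)$ with $\zm$-coefficients, that is, $BGL_n(R)\ra BGL_n(R[\Delta^\bullet])$ is a $\zm$-homology isomorphism, if and only if the completion map
$$BGL_n(\RD)\lra BGL_n(\widehat\Lambda)$$
is a $\zm$-homology isomorphism. \hfill $\qed$
\end{cor}

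For $GL_n$, the invariance statement needed in Morel's approach is thus equivalent to the convergence of a tower in which every layer is contractible. We do not know whether this tower converges on $\zl$-homology when $R=k$ is algebraically closed.

\end{document}
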